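\documentclass[12pt]{article}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}

\title{Seven colors suffice for linear \\ recoloring of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_k(G)$ be the graph on the proper $k$-colorings of a graph $G$ in which an edge corresponds to changing the color of one vertex.
We prove that for a planar graph $G$ with $n$ vertices, $R_k(G)$ has diameter $O(n)$ whenever $k\ge 7$, and if $G$ is triangle-free, whenever $k\ge 5$.
Both bounds on $k$ are optimal; the previous ones were $10$ and $7$.
We also show that for any graph of maximum average degree at most $d<k-1$, the diameter is at most $\bigl(2+\frac{d-1}{k-1-d}\bigr)n$, even for list colorings.
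This confirms a conjecture of Cambie, Cames van Batenburg and Cranston.
\end{abstract}

\section{Introduction}

Suppose we want to turn one proper coloring of a graph into another, changing one vertex at a time and never creating a monochromatic edge.
How many colors must be available so that a constant number of changes per vertex suffices on average?
In this paper, we determine the answer for planar graphs and for triangle-free planar graphs.

All colorings we consider are proper, and a \emph{$k$-coloring} uses colors from $\{1,\ldots,k\}$.
The vertices of the \emph{reconfiguration graph} $R_k(G)$ are the $k$-colorings of $G$, and two of them are joined by an edge when they disagree on exactly one vertex.
More generally, if $L$ assigns a list of colors to each vertex, then an \emph{$L$-coloring} picks the color of each vertex from its list, and $R_L(G)$ is defined in the same way on the $L$-colorings.
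Throughout, $n$ is the number of vertices of $G$.

Bousquet and Perarnau~\cite{BP} showed that $R_k(G)$ has diameter $O(n)$ if $G$ is $d$-degenerate and $k\ge 2d+2$.
This gives $12$ colors for planar graphs and $8$ colors for triangle-free planar graphs.
Both numbers were improved by Dvo\v{r}\'ak and Feghali.

\begin{theorem}[Dvo\v{r}\'ak and Feghali~\cite{DF1,DF2}]\label{thm:DF}
For a planar graph $G$, the diameter of $R_{10}(G)$ is at most $8n$. If $G$ is moreover triangle-free, the diameter of $R_7(G)$ is at most $7n$.
\end{theorem}

Cranston~\cite{Cr1,Cr2} proved linear bounds for lists of the same sizes.
To our knowledge, no linear bound with fewer colors has been obtained for either class.
For planar graphs with seven colors, Bousquet and Heinrich~\cite{BH} gave the bound $O(n^6)$, while a conjecture of Cereceda~\cite{Ce} predicts $O(n^2)$.
Our main result is the following.

\begin{theorem}\label{thm:main}
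There is a constant $C$ such that for every planar graph $G$ on $n$ vertices, $R_k(G)$ has diameter at most $Cn$ provided that
\begin{itemize}
\item[(a)] $k\ge 7$, or
\item[(b)] $G$ is triangle-free and $k\ge 5$.
\end{itemize}
\end{theorem}

Neither bound on $k$ can be lowered.
Give each pair of antipodal vertices of the icosahedron its own color. In the resulting $6$-coloring, no vertex can be recolored, and so $R_6$ of the icosahedron is disconnected.
The same construction shows that $R_4$ of the cube is disconnected.

The starting point of the proof is a result on general sparse graphs.
The \emph{maximum average degree} $\mad(G)$ is the maximum of $2|E(H)|/|V(H)|$ over the non-empty subgraphs $H$ of $G$.
For an integer $d$ and a fixed $\varepsilon>0$, Feghali~\cite{Fe} proved that $R_k(G)$ has diameter $O(n(\log n)^{d-1})$ if $\mad(G)\le d-\varepsilon$ and $k\ge d+1$.
Zheng and Lu~\cite{ZL} recently reduced the exponent to $\lfloor (d-1)/(k-d)\rfloor$.
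A linear bound was conjectured in a slightly smaller range.

\begin{conjecture}[Cambie, Cames van Batenburg and Cranston~\cite{CCC}]\label{conj:mad}
If $\mad(G)=d$ and all lists of $L$ have size $k\ge\lceil d+2\rceil$, then $R_L(G)$ has diameter $O_d(n)$.
\end{conjecture}

This is easy for $d\le 2$. Cranston~\cite{Cr1} proved it for $3<d<3.4$, and Cranston, Wang and Yu~\cite{CWY} for $2<d<3$ and $3<d<3.75$.
We prove the whole conjecture, and remove the logarithmic factors from the results of~\cite{Fe,ZL}.

\begin{theorem}\label{thm:mad}
Let $k$ be an integer and $d$ a real number with $d<k-1$.
If $G$ is a graph on $n$ vertices with $\mad(G)\le d$ and all lists of $L$ have size at least $k$, then $R_L(G)$ has diameter at most
$$\Bigl(2+\frac{d-1}{k-1-d}\Bigr)n.$$
\end{theorem}

The graph $K_k$ shows that we cannot allow $d=k-1$.
The dependence on the gap $k-1-d$ cannot be dropped either, since $R_3$ of a path has quadratic diameter~\cite{BJLPP}.
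Planar graphs of girth at least $g$ have maximum average degree less than $2g/(g-2)$, and so we obtain the following explicit bounds.

\begin{corollary}\label{cor:planar}
Let $G$ be a planar graph on $n$ vertices. The diameter of $R_L(G)$ is at most
\begin{itemize}
\item $7n$, if the lists have size at least $8$;
\item $5n$, if $G$ is triangle-free and the lists have size at least $6$;
\item $11n/2$, if $G$ has girth at least five and the lists have size at least $5$.
\end{itemize}
\end{corollary}

Thus, with eight colors we already get a smaller diameter than Theorem~\ref{thm:DF} gives with ten.
The last item was previously known with six colors~\cite{Cr1}, and with five colors for girth at least six~\cite{BBFHMP}.
In the two remaining cases of Theorem~\ref{thm:main}, namely $k=7$ in (a) and $k=5$ in (b), our constant is very large and we do not try to optimize it.

\section{The proof idea}\label{sec:idea}

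A \emph{sequence of recolorings} is a walk in the reconfiguration graph; each of its \emph{steps} recolors one vertex.
Its \emph{restriction} to a subgraph consists of the steps that recolor vertices of that subgraph, and a sequence \emph{extends} each of its restrictions.
We rely on the following well-known lemma. It goes back to the argument of~\cite{BP}, and appears in this form for example in~\cite{BBFHMP,Cr1}. We recall the short proof.

\begin{lemma}\label{lem:ext}
Let $\alpha$ and $\beta$ be $L$-colorings of a graph $G$, let $v$ be a vertex, and let $m\ge 1$ be an integer such that $|L(v)|\ge \deg v+m+1$.
Consider a sequence of recolorings of $G-v$ between the restrictions of $\alpha$ and $\beta$, in which $t$ steps recolor neighbors of $v$.
Then it extends to a sequence from $\alpha$ to $\beta$ that recolors $v$ at most $\lceil t/m\rceil+1$ times.
\end{lemma}
\begin{proof}
Whenever a neighbor of $v$ is about to receive the current color of $v$, first recolor $v$.
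Choose for $v$ a color that does not appear on its neighbors and is not assigned in any of the next $m$ steps that recolor neighbors of $v$, counting the impending one.
At most $\deg v+m$ colors are excluded, so this is possible, and it happens at most $\lceil t/m\rceil$ times.
At the end, recolor $v$ to $\beta(v)$ if needed.
\end{proof}

Instead of bounding the number of recolorings of each vertex, we keep track of their total price.
A \emph{weight function} $w$ assigns a non-negative real number to each vertex, and $w(X)=\sum_{v\in X}w(v)$.
The \emph{weight} of a sequence is the sum of the weights of the vertices recolored in its steps, counted with multiplicity.
Let $\dist_w(\alpha,\beta)$ be the minimum weight of a sequence from $\alpha$ to $\beta$, or $\infty$ if there is none.
Lemma~\ref{lem:ext} says that we can delete a vertex if we pass its weight on to its neighbors.

\begin{lemma}\label{lem:weight}
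Let $G$, $L$, $\alpha$, $\beta$, $v$ and $m$ be as in Lemma~\ref{lem:ext}. Let $w$ be a weight function and let $y=w(v)/m$.
Let $w'$ be the weight function on $G-v$ obtained by adding $y$ to the weight of each neighbor of $v$.
If $\alpha'$ and $\beta'$ are the restrictions of $\alpha$ and $\beta$ to $G-v$, then
$$\dist_w(\alpha,\beta)\le \dist_{w'}(\alpha',\beta')+(2m-1)y.$$
\end{lemma}
\begin{proof}
The steps added in Lemma~\ref{lem:ext} have weight at most $my(\lceil t/m\rceil+1)\le ty+(2m-1)y$, and the term $ty$ is included in the $w'$-weight of the sequence on $G-v$.
\end{proof}

The new ingredient is the order of deletions: we always delete the vertex for which $y$ is smallest. This is all that is needed for Theorem~\ref{thm:mad}.

\begin{proof}[Proof of Theorem~\ref{thm:mad}]
Let $\Delta=k-1$. We define an ordering $v_1,\ldots,v_n$ of the vertices and numbers $\tau(v_1),\ldots,\tau(v_n)$.
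Given $v_1,\ldots,v_{i-1}$, let $G_i=G-\{v_1,\ldots,v_{i-1}\}$, and for $v\in V(G_i)$, let
$$m_i(v)=\Delta-\deg_{G_i}v\qquad\text{and}\qquad w_i(v)=1+\sum_{j<i,\ v_jv\in E(G)}\tau(v_j).$$
Since $\mad(G)<\Delta$, some vertex satisfies $m_i(v)\ge 1$. Among such vertices, let $v_i$ be one minimizing $w_i(v)/m_i(v)$, and let $\tau(v_i)$ be this minimum.

Every vertex $v$ of $G_i$ satisfies $w_i(v)\ge \tau(v_i)m_i(v)$; this is trivial if $m_i(v)\le 0$.
Deleting $v_i$ either adds $\tau(v_i)$ to both sides or changes neither, and thus $w_{i+1}(v)\ge\tau(v_i)m_{i+1}(v)$ for all $v\in V(G_{i+1})$.
Hence $\tau(v_1)\le\cdots\le\tau(v_n)$. Consequently, the equality $m_i(v_i)\tau(v_i)=w_i(v_i)$ can be written as
\begin{equation}\label{eq:fix}
\Delta\tau(v)=1+\sum_{u\in N(v)}\min(\tau(u),\tau(v))\qquad\text{for every $v\in V(G)$.}
\end{equation}
Let $A=\sum_v\tau(v)$ and $B=\sum_{uv\in E(G)}\min(\tau(u),\tau(v))$. Summing (\ref{eq:fix}) gives $\Delta A=n+2B$.
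On the other hand, for the sets $S(t)=\{v:\tau(v)>t\}$ we have
$$2B=\int_0^\infty 2|E(G[S(t)])|\,dt\le \int_0^\infty d\,|S(t)|\,dt=dA.$$
Therefore $A\le n/(\Delta-d)$.

Now apply Lemma~\ref{lem:weight} to $v_1,\ldots,v_n$ in turn, with $m=m_i(v_i)$, starting with unit weights. The weight function on $G_i$ is exactly $w_i$.
Since $\sum_i w_i(v_i)=n+B$, any two $L$-colorings are at distance at most
\begin{align*}
\sum_{i=1}^n\bigl(2w_i(v_i)-\tau(v_i)\bigr)&=2n+2B-A=n+(\Delta-1)A\\
&\le \Bigl(1+\frac{\Delta-1}{\Delta-d}\Bigr)n=\Bigl(2+\frac{d-1}{k-1-d}\Bigr)n.\qedhere
\end{align*}
\end{proof}

What goes wrong for planar graphs with seven colors? Let us describe this informally.
Here $\Delta=6$, and the argument fails when the sets $S(t)$ induce subgraphs of average degree very close to six, that is, subgraphs with almost all faces triangular.
This can happen for two different reasons.

First, $G$ may contain large pieces of the triangular grid.
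Such a piece has a $7$-coloring in which no vertex away from its boundary can be recolored.
However, once some neighbor of the piece has a spare color, we can sweep through the piece and give the same color to two neighbors of each of many well-spread vertices.
Each of these vertices then has a spare color for as long as we wish, and the whole piece can be deleted at once at a small price.
The idea of duplicating a spare color and spreading it through a graph of bounded degree is due to Bousquet, Feuilloley, Heinrich and Rabie~\cite{BFHR}.
We combine it with the weighted deletion in Section~\ref{sec:simple}.

Second, $G$ may contain deeply nested separating triangles.
Then the recolorings of one level force recolorings of the next one, and their number could grow with the depth.
In Section~\ref{sec:follow}, we show that the interior of a triangle can follow arbitrary recolorings of the triangle while all vertices far from it keep their colors.
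This lets us cut $G$ into pieces of bounded depth, so that recolorings are passed from a piece to the next one but no further. We do so in Section~\ref{sec:glue}.

For triangle-free graphs with five colors, the same happens with the square grid and separating $4$-cycles, and we treat both cases together.

\section{Preliminaries}

For the rest of the proof, fix $g\in\{3,4\}$ and let $\Delta=2g/(g-2)$ and $k=\Delta+1$. Thus $(g,\Delta,k)$ is $(3,6,7)$ or $(4,4,5)$.
Colorings are $k$-colorings unless lists are specified, and all constants hidden in the $O$-notation are absolute.

A \emph{disk} is a pair $(G,T)$, where $G$ is a plane graph with no cycle of length less than $g$, not necessarily connected, and $T$ is a $g$-cycle bounding its outer face.
The vertices not in $T$ are \emph{internal}, and $G^\circ$ denotes the set of them.
A $g$-cycle is \emph{inner} if it is vertex-disjoint from $T$, and \emph{separating} if some vertex is drawn in its open interior.
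Since $g$-cycles have no chords, the interior of a non-separating $g$-cycle is a face.
A face is \emph{clean} if its boundary is exactly an inner $g$-cycle.

The disk is \emph{$C$-good} if for every weight function $w$ and all colorings $\alpha$ and $\beta$ of $G$ that agree on $T$, there is a sequence from $\alpha$ to $\beta$ of weight at most $C\,w(G^\circ)$ that does not recolor any vertex of $T$.

For $S\subseteq G^\circ$, let $G_S=G[S\cup V(T)]$, and define the \emph{deficiency} of $S$ as
$$\df(S)=\sum_{v\in S}(\Delta-\deg_{G_S}v).$$

\begin{lemma}\label{lem:euler}
Let $(G,T)$ be a disk and let $S\subseteq G^\circ$ be non-empty. Then $\df(S)>0$, and at most $8\df(S)$ vertices of $S$ are incident with faces of $G_S$ that are not clean.
\end{lemma}
\begin{proof}
Let $e$ be the number of edges between $S$ and $T$, let $c$ be the number of components of $G_S$, and let $x=\sum_f(|f|-g)$.
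Here the sum is over the faces of $G_S$, and $|f|$ is the total length of the boundary walks of $f$.
Since $G_S$ contains a cycle, so does the boundary of each face, and thus $|f|\ge g$.
The graph $G_S$ has $|S|+g$ vertices and $|E(G[S])|+e+g$ edges, and Euler's formula gives
$$x+g(c-1)=g|S|-(g-2)\bigl(|E(G[S])|+e\bigr)=\tfrac{g-2}{2}\bigl(\df(S)-e\bigr).$$
Hence $\df(S)\ge e+x+(c-1)$. This is positive, as $e>0$ or $c>1$.

The faces with $|f|>g$ are incident with at most $(g+1)x$ non-isolated vertices in total.
There are at most $c-1$ isolated vertices.
The boundary of a face with $|f|=g$ consists of a $g$-cycle and possibly some isolated vertices.
If such a face is not clean and is incident with a vertex of $S$, then it is incident with an isolated vertex or with an edge between $S$ and $T$, and thus there are at most $c-1+2e$ such faces.
Altogether, we get at most $(g+1)x+(g+1)(c-1)+2ge\le 8\df(S)$ vertices.
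\end{proof}

We also need the Five Color Theorem and the following form of Gr\"otzsch's theorem.

\begin{theorem}[Aksenov~\cite{Ak}; see also~\cite{BKLY}]\label{thm:grotzsch}
If $T$ is a cycle of length at most five bounding a face of a triangle-free plane graph $G$, then every $3$-coloring of $T$ extends to a $3$-coloring of $G$.
\end{theorem}

\section{Disks without inner separating cycles}\label{sec:simple}

The aim of this section is to prove the following.

\begin{theorem}\label{thm:simple}
There is a constant $C_0$ such that every disk with no inner separating $g$-cycle is $C_0$-good.
\end{theorem}

Throughout the section, $(G,T)$ is such a disk and $w$ is a weight function on $G$.
An internal vertex is \emph{small} if its degree is less than $\Delta$. It is \emph{regular} if its degree is $\Delta$ and all its incident faces are clean; in particular, it then has no neighbor in $T$.
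Let $R$ be the set of regular vertices.

Let us first mark the grid-like parts of $G$.
A vertex is \emph{deep} if all vertices at distance at most three from it, including itself, are regular.
Let $A$ be a maximal set of deep vertices with pairwise distances at least five.
For each $a\in A$, choose two neighbors $x_a$ and $x'_a$ that are opposite in the cyclic order around $a$, and let $X$ be the set of all chosen neighbors.
Finally, let $Q$ consist of $X$ and of the vertices at distance at most eight from $A$ in $G[R\setminus X]$.
Note that $Q\subseteq R$. By a \emph{patch} we mean the vertex set of a component of $G[Q]$.

\begin{lemma}\label{lem:patch}
The set $X$ is independent, and the following claims hold.
\begin{itemize}
\item[(i)] If all vertices at distance at most four from a vertex $v$ are regular, then $v\in Q$.
\item[(ii)] Each patch $K$ contains all neighbors of the vertices of $X\cap K$. The graph $G[K\setminus X]$ is connected, and in this graph every vertex is at distance at most eight from $A\cap K$.
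\end{itemize}
\end{lemma}
\begin{proof}
We claim that no two vertices of $X$ are incident with a common face; in particular, $X$ is independent.
Vertices chosen for different elements of $A$ are at distance at least three, while their incident faces have length at most four.
Suppose that $x_a$ and $x'_a$ are incident with a common face, which is necessarily clean.
If $g=3$, they are adjacent. If $g=4$, they are non-adjacent, and so they have a common neighbor other than $a$ on this face.
In both cases, the path $x_aax'_a$ is contained in an inner $g$-cycle.
Edges leave $a$ on both sides of this cycle, and thus the cycle is separating, a contradiction.

Consider $x\in\{x_a,x'_a\}$. Removing $x$ from the boundaries of its $\Delta$ incident faces leaves a closed walk $W_x$ of length $\Delta(g-2)\le 8$ through all neighbors of $x$, including $a$.
The vertices of $W_x$ are at distance at most three from $a$, and so they are regular. By the previous paragraph, they do not belong to $X$. Hence $W_x$ is contained in $Q\setminus X$.
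If a path passes through $x$, we can replace its two edges at $x$ by at most four edges of $W_x$.
Thus a path in $G[R]$ with ends outside of $X$ can be turned into a walk in $G[R\setminus X]$ that has the same ends and is at most twice as long. If the path lies in $G[Q]$, then so does the walk.

This implies (ii), the last part of which holds by the definition of $Q$.
A vertex $v$ as in (i) is deep, and by the maximality of $A$, it is joined to $A$ by a path of length at most four. This path lies in $G[R]$, and thus either $v\in X$ or $v$ is at distance at most eight from $A$ in $G[R\setminus X]$.
\end{proof}

Outside of the patches, there is enough deficiency to pay for all vertices. Let $s(S)$ denote the number of small vertices in $S$.

\begin{lemma}\label{lem:count}
Every set $S\subseteq G^\circ$ satisfies $|S\setminus Q|=O(\df(S)+s(S))$.
\end{lemma}
\begin{proof}
Let $\eta=8\df(S)+s(S)$. Let $Y$ be the set of vertices of $S$ that have degree other than $\Delta$ in $G_S$ or are incident with a face of $G_S$ that is not clean.

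Since $G$ has no inner separating $g$-cycle, every clean face of $G_S$ is a face of $G$.
Hence a vertex of $S$ incident only with clean faces of $G_S$ has the same neighbors and incident faces in $G$ as in $G_S$.
This has two consequences. Firstly, every vertex of $S\setminus Y$ is regular and has all its neighbors in $S$.
Secondly, by Lemma~\ref{lem:euler}, at most $\eta$ vertices of $S$ are incident with a non-clean face of $G_S$ or have degree less than $\Delta$ in $G_S$.
As $\df(S)\ge 0$, it follows that
$$\sum_{v\in S}\max(\deg_{G_S}v-\Delta,0)\le\sum_{v\in S}\max(\Delta-\deg_{G_S}v,0)\le \Delta\eta.$$
Therefore, both $|Y|$ and the sum of the degrees in $G_S$ of the vertices of $Y$ are $O(\eta)$.
All other vertices of $S$ have degree $\Delta$, and thus only $O(\eta)$ vertices are at distance at most four from $Y$ in $G[S]$.
If $v\in S$ is not one of them, then all vertices at distance at most four from $v$ in $G$ belong to $S\setminus Y$, and $v\in Q$ by Lemma~\ref{lem:patch}(i).
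\end{proof}

Next, we show how to delete a patch.
For $S\subseteq G^\circ$ and a weight function $u$ on $S$, let $D_u(S)$ be the least number such that any two colorings of $G_S$ that agree on $T$ are joined by a sequence of $u$-weight at most $D_u(S)$ that does not recolor $T$.
Lemma~\ref{lem:weight} applies to such sequences, as we can give the vertices of $T$ lists of size one.
For a patch $K$, let $N(K)$ be the set of vertices outside of $K$ with a neighbor in $K$. Note that $N(K)\subseteq G^\circ\setminus Q$.

\begin{lemma}\label{lem:delete}
For every patch $K$, there is a weight function $p_K$ that is zero outside of $N(K)$, has total weight $O(w(K))$, and has the following property.
Suppose that $K\cup N(K)\subseteq S\subseteq G^\circ$, that a vertex $z\in N(K)$ has degree less than $\Delta$ in $G_S$, and that $u$ is a weight function on $S$ equal to $w$ on $K$. Then
$$D_u(S)\le D_{u+p_K}(S\setminus K)+O(u(z)+w(K)).$$
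\end{lemma}
\begin{proof}
We first show that any coloring of $G_S$ can be transformed to one in which all vertices of $X\cap K$ have color $k$, by recoloring only the vertices of $K\cup\{z\}$, each of them $O(1)$ times.

We use Lemma~\ref{lem:patch}(ii). The vertex $z$ has a neighbor in $K\setminus X$, and so there is a path $P_1$ of length at most $9$ from $z$ through $K\setminus X$ to a vertex $a_1\in A\cap K$.
Assign each vertex of the connected graph $G[K\setminus X]$ to a nearest vertex of $A\cap K$. By considering the edges between the resulting parts, we can list $A\cap K$ as $a_1,\ldots,a_r$ so that for each $i\ge 2$, there is a path $P_i$ of length at most $17$ in $G[K\setminus X]$ from some $a_j$ with $j<i$ to $a_i$.
Let $Z_i$ consist of $V(P_i)$, the vertices $x_{a_i}$ and $x'_{a_i}$, and all neighbors of these two vertices.
Then $G[Z_i]$ is connected, $|Z_i|=O(1)$, and $Z_i\cap X=\{x_{a_i},x'_{a_i}\}$.
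Since $G[K]$ has maximum degree at most $\Delta$, each vertex belongs to $O(1)$ of these sets.

We process $Z_1,\ldots,Z_r$ in order. Suppose that $x_{a_j}$ and $x'_{a_j}$ have color $k$ for all $j<i$.
For $v\in Z_i$, let $L(v)$ consist of the colors that do not currently appear on the neighbors of $v$ in $G_S-Z_i$.
All vertices of $Z_i$ have degree at most $\Delta$ in $G_S$, and thus $|L(v)|\ge\deg_{G[Z_i]}v+1$.
Hence we can color $x_{a_i}$ and $x'_{a_i}$ by $k$ and extend this greedily to an $L$-coloring $\psi$ of $G[Z_i]$.
Moreover, the first vertex $v$ of $P_i$ satisfies $|L(v)|\ge\deg_{G[Z_i]}v+2$: either $v=z$, or $v=a_j$ has two neighbors of color $k$ outside of $Z_i$.
If we delete the vertices of $Z_i$ in the order of their distance from $v$ in $G[Z_i]$, then Lemma~\ref{lem:ext} applies to each of them with $m=1$.
Therefore, we can recolor $Z_i$ to $\psi$ in $O(1)$ steps. This proves the claim.

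Thus, at the price of $O(u(z)+w(K))$, we can assume that both colorings to be joined give color $k$ to all vertices of $X\cap K$. We will not recolor these vertices again; so, delete them and remove $k$ from the lists of their neighbors.
Each vertex of $K\setminus X$ now has a list larger than its degree, and each vertex of $A\cap K$ has a list of size $\Delta$ and degree $\Delta-2$.
Fix a $k$-coloring of $G[K]$, and split $K\setminus X$ into at most $9k$ independent sets according to this coloring and to the distance from $A\cap K$ in $G[K\setminus X]$.
Delete these sets one by one, in the order of non-decreasing distance.
Each vertex not in $A$ loses a neighbor before it is deleted, and so Lemma~\ref{lem:weight} applies to every vertex with $m=1$.

Consider the total amount of weight that originates in $K$. The deletion of one independent set multiplies it by at most $\Delta$, and thus it never exceeds $\Delta^{9k}w(K)$.
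Hence the additive terms from Lemma~\ref{lem:weight} sum to $O(w(K))$.
Let $p_K$ be the weight passed to $N(K)$ in this process. Its total is $O(w(K))$, and it does not depend on $S$, $z$, or the weights outside of $K$.
\end{proof}

We can now repeat the argument of Section~\ref{sec:idea}, deleting each patch just before the first of its neighbors.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $b(v)=0$ for $v\in Q$, and $b(v)=w(v)+\sum_Kp_K(v)$ for $v\in G^\circ\setminus Q$, where the sum is over all patches. Then $b(G^\circ)=O(w(G^\circ))$.

We construct sets $G^\circ=S_1\supset S_2\supset\cdots$ and a function $\tau$, so that each patch $K$ either is disjoint from $S_i$ or satisfies $K\cup N(K)\subseteq S_i$.
Suppose that $S_i\neq\emptyset$ and $\tau$ is defined on $G^\circ\setminus S_i$. For $v\in S_i\setminus Q$, let
$$m_i(v)=\Delta-\deg_{G_{S_i}}v\qquad\text{and}\qquad w_i(v)=b(v)+\sum_{x\in N(v)\cap (G^\circ\setminus S_i)}\tau(x).$$
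By Lemma~\ref{lem:euler}, some vertex of $S_i$ has degree less than $\Delta$ in $G_{S_i}$. It does not belong to $Q$, since the vertices of $Q\cap S_i$ have not lost any neighbors.
Among the vertices $v\in S_i\setminus Q$ with $m_i(v)\ge 1$, let $v_i$ be one minimizing $w_i(v)/m_i(v)$, and let $t_i$ be this minimum.
Let $U_i$ consist of $v_i$ and of all patches $K\subseteq S_i$ with $v_i\in N(K)$. Set $\tau=t_i$ on $U_i$, and $S_{i+1}=S_i\setminus U_i$.
We stop when the set becomes empty.

Every $v\in S_i\setminus Q$ satisfies $w_i(v)\ge t_im_i(v)$, and each neighbor of $v$ in $U_i$ adds $t_i$ to both sides when we pass to $S_{i+1}$. Hence $t_1\le t_2\le\cdots$.
Setting $\tau=\infty$ on $T$, we obtain
\begin{equation}\label{eq:fix2}
\Delta\tau(v)=b(v)+\sum_{x\in N(v)}\min(\tau(x),\tau(v))\qquad\text{for every $v\in G^\circ$.}
\end{equation}
Indeed, for $v=v_i$ this is the equality $m_i(v_i)t_i=w_i(v_i)$, and for $v\in U_i\cap Q$ it holds because all $\Delta$ neighbors of $v$ belong to $S_i$.

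Let $S(t)=\{v\in G^\circ:\tau(v)>t\}$. Summing (\ref{eq:fix2}) over $G^\circ$ gives
$\int_0^\infty\df(S(t))\,dt=b(G^\circ)$.
For a small vertex $v$, (\ref{eq:fix2}) implies $\tau(v)\le b(v)$, and thus $\int_0^\infty s(S(t))\,dt\le b(G^\circ)$.
By Lemma~\ref{lem:count},
\begin{equation}\label{eq:sum}
\sum_it_i=\int_0^\infty|S(t)\setminus Q|\,dt=O(w(G^\circ)).
\end{equation}

It remains to perform the deletions. Let $u_i$ be the weight function on $S_i$ that is equal to $w$ on $S_i\cap Q$ and to $w_i-\sum_{K\subseteq S_i}p_K$ on $S_i\setminus Q$. In particular, $u_1=w$.
Starting with $S_i$ and $u_i$, delete the patches contained in $U_i$ one by one, using Lemma~\ref{lem:delete} with $z=v_i$.
There are fewer than $\Delta$ of them, and the weight of $v_i$ grows to $w_i(v_i)$.
Then delete $v_i$ using Lemma~\ref{lem:weight} with $m=m_i(v_i)$. This adds $t_i$ to the weight of each remaining neighbor of $v_i$, none of which is in $Q$.
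The resulting weights on $S_{i+1}$ are at most $u_{i+1}$. Since $w_i(v_i)\le\Delta t_i$, we conclude that
$$D_{u_i}(S_i)\le D_{u_{i+1}}(S_{i+1})+O\bigl(t_i+w(U_i\cap Q)\bigr).$$
Summing over $i$ and using (\ref{eq:sum}), we get $D_w(G^\circ)=O(w(G^\circ))$.
\end{proof}

\section{Following the boundary}\label{sec:follow}

In the next theorem the disk is arbitrary, but we get to choose the initial coloring of its interior.
We map the disk to a graph of bounded size, along which the colors are eliminated one after another.
A related use of a buffer across which a coloring changes gradually appears in the work of Bartier and Bousquet~\cite{BB} on chordal graphs.

\begin{theorem}\label{thm:follow}
There is a constant $\kappa$ with the following property.
Let $(G,T)$ be a disk and let $\sigma$ be a sequence of $M$ recolorings of the cycle $T$.
Then $\sigma$ extends to a sequence of recolorings of $G$, starting from a suitable coloring, that recolors each vertex at most $\kappa(M+1)$ times and does not recolor any vertex at distance at least $32$ from $T$.
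\end{theorem}
\begin{proof}
Let $q=k-2$ and $T=t_1\ldots t_g$.
If $g=3$, then $q=5$; let $\gamma$ be a $5$-coloring of $G$ with $\gamma(t_i)=i$.
If $g=4$, then $q=3$; by Theorem~\ref{thm:grotzsch}, there is a $3$-coloring $\gamma$ of $G$ with $\gamma(t_1)=\gamma(t_3)=1$ and $\gamma(t_2)=\gamma(t_4)=2$.

We define a graph $\Gamma\supseteq T$. Take vertices $z_1,\ldots,z_{q(q+2)}$, and join $z_r$ and $z_{r'}$ whenever $0<|r-r'|<q$.
If $g=3$, identify $t_1,t_2,t_3$ with $z_1,z_2,z_3$.
If $g=4$, identify $t_1,t_2$ with $z_1,z_2$, add the rest of the cycle $T$, and for $i\in\{3,4\}$ add a vertex $y_i$ adjacent to $t_1$, $t_2$ and $t_i$.
For $0\le j\le q+1$ and $1\le i\le q$, let
$$L(z_{qj+i})=\begin{cases}\{i\}&\text{if $i<j$,}\\ \{j+1,\ldots,k\}&\text{if $i\ge j$.}\end{cases}$$
We call the vertices of the first kind \emph{rigid}. All remaining vertices of $\Gamma$ get the list $\{1,\ldots,k\}$.

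Every neighbor of a rigid vertex $z_{qj+i}$ is of the form $z_{qj'+i'}$ with $i'\neq i$ and $j'\ge j-1\ge i$, and so its list does not contain $i$.
Hence the rigid vertices can keep their colors and be ignored.
Order the other vertices of $\Gamma$ by starting with $T$, continuing with the vertices $z_r$ by increasing index, and ending with $y_3$ and $y_4$ if they exist.
A non-rigid vertex $z_{qj+i}\notin V(T)$ has a list of size $q-j+2$, and has at most $q-j$ earlier non-rigid neighbors, since $z_{qj+1},\ldots,z_{qj+j-1}$ are rigid.
The vertices $y_3$ and $y_4$ have three neighbors and lists of size five.
We can therefore add the vertices in this order, choosing their initial and final colors greedily and applying Lemma~\ref{lem:ext} with $m=1$.
As $\Gamma$ has bounded size, this extends $\sigma$ to a sequence $\sigma'$ of $L$-recolorings of $\Gamma$ in which each vertex is recolored $O(M+1)$ times.

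Next, we define a homomorphism $h$ from $G$ to $\Gamma$ that is the identity on $T$.
For an internal vertex $v$ at distance $\ell$ from $T$ (possibly $\ell=\infty$), let
$$\delta(v)=\min\bigl(\max(\ell-1,1),\,q(q+1)+1\bigr).$$
Let $h(v)=z_r$, where $r$ is the integer with $\delta(v)\le r<\delta(v)+q$ and $r\equiv\gamma(v)\pmod q$.
There is one exception: if $g=4$, $\gamma(v)=3$ and $v$ is adjacent to $t_i$ for some $i\in\{3,4\}$, then let $h(v)=y_i$. This $i$ is unique, since $G$ is triangle-free.

Let us check that $h$ preserves edges.
If two adjacent internal vertices are not exceptional, then their values of $\delta$ differ by at most one. Hence the indices of their images differ by at most $q$, and they are not congruent modulo $q$; so the images are adjacent.
A non-exceptional internal vertex $v$ at distance at most two from $T$ is mapped to $z_{\gamma(v)}$.
This settles the edges incident with $T$ when $g=3$.
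Suppose that $g=4$. If $v$ has a neighbor in $T$ and $\gamma(v)\in\{1,2\}$, then $h(v)=t_{\gamma(v)}$ is adjacent to both vertices of $T$ of the other color.
If $\gamma(v)=3$ and $v$ is not exceptional, then its neighbors in $T$ are among $t_1$ and $t_2$, which are adjacent to $z_3$.
Finally, if $h(v)=y_i$, then all neighbors of $v$ are mapped to $\{t_1,t_2,t_i\}$.

Now give each vertex $v$ of $G$ the color of $h(v)$ throughout $\sigma'$.
That is, when $\sigma'$ recolors a vertex of $\Gamma$, recolor the vertices of its preimage one by one. The preimage is independent and its neighbors have neither the old nor the new color, so all the colorings are proper.
The resulting sequence extends $\sigma$.
A vertex at distance at least $32\ge q(q+1)+2$ from $T$ is mapped to a rigid vertex, and thus it is never recolored.
\end{proof}

In a good disk, we can move to and from the colorings that Theorem~\ref{thm:follow} requires while $T$ stays fixed. This gives the following.

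\begin{corollary}\label{cor:three}
Let $(H,T)$ be a $C$-good disk with a weight function $w$, and let $\alpha$ and $\beta$ be colorings of $H$.
Every sequence $\sigma$ of $M$ recolorings of $T$ between the restrictions of $\alpha$ and $\beta$ extends to a sequence from $\alpha$ to $\beta$ consisting of three consecutive phases such that
\begin{itemize}
\item the first and the third phase do not recolor $T$, and each has weight at most $C\,w(H^\circ)$, and
\item the second phase recolors each vertex at most $\kappa(M+1)$ times, and recolors no vertex at distance at least $32$ from $T$.
\end{itemize}
\end{corollary}

Suppose that $T$ bounds a face of a plane graph $G'$, we draw $H$ in this face, and $\sigma$ is the restriction of a sequence $\sigma'$ of recolorings of $G'$.
The internal vertices of $H$ have no neighbors in $G'-V(T)$. Hence the sequence from Corollary~\ref{cor:three} can be merged with $\sigma'$ along their common steps, giving an extension of $\sigma'$ to $G'\cup H$.

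\section{Combining the pieces}\label{sec:glue}

Let $(G,T)$ be a disk and let $\mathcal{C}$ be a set of its inner $g$-cycles.
As long as the current graph contains a cycle from $\mathcal{C}$ that is separating in it, delete all vertices in the open interior of this cycle.
We say that the resulting disk $(H,T)$ is obtained by \emph{pruning} $\mathcal{C}$.
Each deletion creates a face, which every later deletion either absorbs or leaves intact.
Hence $G$ is obtained from $H$ by drawing disks $(G_1,T_1),\ldots,(G_r,T_r)$ in distinct faces of $H$, where each $T_i$ belongs to $\mathcal{C}$ and is separating in $G$. We call these disks the \emph{pruned parts}.

The \emph{depth} of a disk is the largest number of pairwise vertex-disjoint inner separating $g$-cycles whose interiors are linearly ordered by inclusion.

\begin{lemma}\label{lem:depth}
For every $j\ge 0$, there is a constant $C_j$ such that every disk of depth at most $j$ is $C_j$-good.
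\end{lemma}
\begin{proof}
For $j=0$, this is Theorem~\ref{thm:simple}. Let $j\ge 1$, let $(G,T)$ be a disk of depth at most $j$ with a weight function $w$, and let $\alpha$ and $\beta$ be colorings that agree on $T$.
Prune all inner $g$-cycles. The resulting disk $(H,T)$ has depth $0$, and the pruned parts $(G_i,T_i)$ have depth at most $j-1$.
Let $W_i=w(G_i^\circ)$, and for $v\in V(H)$, let
$$w'(v)=w(v)+\kappa\sum_{i:\,v\in V(T_i)}W_i.$$
There is a sequence between the restrictions of $\alpha$ and $\beta$ to $H$ that does not recolor $T$ and has $w'$-weight at most $C_0w'(H^\circ)\le C_0(1+g\kappa)w(G^\circ)$.
If $M_i$ of its steps recolor $T_i$, then its $w$-weight is smaller than its $w'$-weight by $\sum_i\kappa M_iW_i$.
By the induction hypothesis and Corollary~\ref{cor:three}, we can extend the sequence to each $G_i$ by adding steps of $w$-weight at most $2C_{j-1}W_i+\kappa(M_i+1)W_i$.
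Thus we can take $C_j=C_0(1+g\kappa)+2C_{j-1}+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:planar}, it suffices to consider $k=7$ in (a) and $k=5$ in (b); let $g=3$ and $g=4$, respectively.
Let $\alpha$ and $\beta$ be $k$-colorings of $G$. Draw a new $g$-cycle around a plane drawing of $G$, not joined to it by any edges, and color it in the same way in $\alpha$ and in $\beta$. This gives a disk with $n$ internal vertices.

Prune the $g$-cycles whose distance from the outer cycle in this disk is at least $32$, and call the result the \emph{root piece}.
Apply the same procedure recursively to each pruned part; their root pieces are the \emph{children} of this piece.
We obtain a rooted tree of pieces $(H,T_H)$ such that the sets $H^\circ$ partition $V(G)$. Let $n_H=|H^\circ|$.
If $H'$ is a child of $H$, then $T_{H'}$ bounds a face of $H$, and its vertices are at distance at least $32$ from $T_H$ in $H$.

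Consider $j$ nested, pairwise disjoint, inner separating $g$-cycles of a piece $H$. Every path from $T_H$ to the innermost one meets all of them, and thus this cycle is at distance at least $j$ from $T_H$ in the disk from which $H$ was obtained. Since it was not pruned, $j\le 31$.
By Lemma~\ref{lem:depth}, all pieces are $C_{31}$-good.

For a piece $H$ and $v\in H^\circ$, let
$$w_H(v)=1+\kappa\sum_{H'}n_{H'},$$
where the sum is over the children $H'$ of $H$ with $v\in V(T_{H'})$.
Note that $\sum_Hw_H(H^\circ)\le(1+g\kappa)n$.
Start with the empty sequence on the outer cycle. Extend it to the pieces one at a time, parents before children, using Corollary~\ref{cor:three} with the weight function $w_H$.
We end up with a sequence from $\alpha$ to $\beta$.

Let $M_H$ be the number of steps that recolor $T_H$, and let $s_H$ be the number of steps in the first and the third phase for $H$. For the root piece, $M_H=0$.
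The key point is that for a child $H'$ of $H$, the vertices of $T_{H'}$ are recolored only in the first and the third phase for $H$. Therefore
$$s_H+\kappa\sum_{H'\text{ a child of }H}n_{H'}M_{H'}$$
is exactly the $w_H$-weight of these two phases, which is at most $2C_{31}w_H(H^\circ)$.
The second phase for $H$ recolors vertices of $H^\circ$ at most $\kappa n_H(M_H+1)$ times in total. Hence the length of the sequence is at most
$$\sum_H\bigl(s_H+\kappa n_HM_H+\kappa n_H\bigr)\le 2C_{31}(1+g\kappa)n+\kappa n,$$
as required.
\end{proof}

The proof of Theorem~\ref{thm:follow} lets many vertices copy the color of one vertex of $\Gamma$, which is impossible when their lists differ.
Consequently, for list colorings we obtain linear bounds only with the eight and six colors of Corollary~\ref{cor:planar}.
With one color fewer, Theorem~\ref{thm:mad} still gives $O(n^2)$, since for $n\ge 3$ a planar graph has maximum average degree at most $6-12/n$, and at most $4-8/n$ if it is triangle-free.
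We expect that the truth is linear here as well.

\begin{conjecture}
Let $G$ be a planar graph on $n$ vertices. If all lists of $L$ have size at least seven, or if $G$ is triangle-free and all lists have size at least five, then $R_L(G)$ has diameter $O(n)$.
\end{conjecture}

It would also be interesting to know whether planarity is needed at all, that is, whether $R_k(G)$ has diameter $O_k(n)$ whenever $k\ge 4$ and $\mad(G)<k-1$.
The case $k=4$ includes planar graphs of girth at least six, for which this possibility was raised in~\cite{BBFHMP}.

\begin{thebibliography}{99}

\bibitem{Ak} V.~A. Aksenov. The extension of a 3-coloring on planar graphs (in Russian). \emph{Diskret. Analiz}, 26:3--19, 1974.

\bibitem{BB} V.~Bartier and N.~Bousquet. Linear transformations between colorings in chordal graphs. In \emph{27th European Symposium on Algorithms (ESA)}, 2019.

\bibitem{BBFHMP} V.~Bartier, N.~Bousquet, C.~Feghali, M.~Heinrich, B.~Moore, and T.~Pierron. Recoloring planar graphs of girth at least five. \emph{SIAM J. Discrete Math.}, 37, 2023. arXiv:2112.00631.

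\bibitem{BJLPP} M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel, and D.~Paulusma. Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs. \emph{J. Comb. Optim.}, 27:132--143, 2014.

\bibitem{BKLY} O.~V. Borodin, A.~V. Kostochka, B.~Lidick\'y, and M.~Yancey. Short proofs of coloring theorems on planar graphs. \emph{European J. Combin.}, 36:314--321, 2014.

\bibitem{BFHR} N.~Bousquet, L.~Feuilloley, M.~Heinrich, and M.~Rabie. Short and local transformations between $(\Delta+1)$-colorings. arXiv:2203.08885.

\bibitem{BH} N.~Bousquet and M.~Heinrich. A polynomial version of Cereceda's conjecture. \emph{J. Combin. Theory Ser. B}, 155:1--16, 2022.

\bibitem{BP} N.~Bousquet and G.~Perarnau. Fast recoloring of sparse graphs. \emph{European J. Combin.}, 52:1--11, 2016.

\bibitem{CCC} S.~Cambie, W.~Cames van Batenburg, and D.~W. Cranston. Optimally reconfiguring list and correspondence colourings. \emph{European J. Combin.}, 115, 2024. arXiv:2204.07928.

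\bibitem{Ce} L.~Cereceda. \emph{Mixing graph colourings}. PhD thesis, London School of Economics, 2007.

\bibitem{Cr1} D.~W. Cranston. List-recoloring of sparse graphs. \emph{European J. Combin.}, 105, 2022. arXiv:2201.05133.

\bibitem{Cr2} D.~W. Cranston. 10-list recoloring of planar graphs. arXiv:2411.00679.

\bibitem{CWY} D.~W. Cranston, X.~Wang, and G.~Yu. List-recoloring of graphs with small maximum average degree. arXiv:2612.08268.

\bibitem{DF1} Z.~Dvo\v{r}\'ak and C.~Feghali. An update on reconfiguring 10-colorings of planar graphs. \emph{Electron. J. Combin.}, 27(4), 2020. arXiv:2002.05383.

\bibitem{DF2} Z.~Dvo\v{r}\'ak and C.~Feghali. A Thomassen-type method for planar graph recoloring. \emph{European J. Combin.}, 95, 2021. arXiv:2006.09269.

\bibitem{Fe} C.~Feghali. Reconfiguring colorings of graphs with bounded maximum average degree. \emph{J. Combin. Theory Ser. B}, 147:133--138, 2021.

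\bibitem{ZL} R.~Zheng and J.~Lu. The diameter of recoloring graphs under a maximum average degree bound. arXiv:2609.32688.

\end{thebibliography}

\end{document}
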